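\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title[Central quotients of automatic groups]
{Central quotients and abelian direct factors of automatic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the quotient of an automatic group by a finitely generated
central subgroup is automatic whenever this quotient contains a Morse
element. In particular, if $G$ is acylindrically hyperbolic and
$G\times\Z^n$ is automatic, then $G$ is automatic. We also show that the
center of an automatic group is finitely generated and undistorted,
provided the group has no free abelian subgroup of infinite rank.
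\end{abstract}

\maketitle

\section{Introduction}

This article concerns a question that goes back to the beginnings of the
theory of automatic groups \cite{BGSS,Epstein}: If $G\times H$ is
automatic, must $G$ be automatic? The first case is $H=\Z$, and it leads
to two further questions. Is the quotient of an automatic group by a
central subgroup automatic? Is the center of an automatic group finitely
generated?

The corresponding questions for biautomatic groups have positive answers.
Gersten and Short proved that the center of a biautomatic group is a
rational subgroup, hence finitely generated and undistorted \cite{GS}.
Mosher proved that central quotients and direct factors of biautomatic
groups are biautomatic \cite{Mosher}, and Neumann and Reeves characterized
the biautomatic central extensions by means of regular cocycles \cite{NR}.
These arguments use control over multiplication on the left, which an
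automatic structure does not provide. We know of no earlier version of
them for groups that are only assumed to be automatic.

We begin by showing that a loop in the word acceptor gives some control
over left multiplication by one particular element. From this we deduce
that an automatic group with no free abelian subgroup of infinite rank has
finitely generated, undistorted center (Theorem \ref{center}). We then
prove the main result: if $E$ is automatic, $Z$ is a finitely generated
central subgroup and $G=E/Z$ contains a Morse element, then $G$ is
automatic and $E$ is quasi-isometric to $G\times Z$ (Theorem \ref{main}).
This answers the direct factor question whenever $G$ contains a Morse
element and $H$ is virtually abelian (Corollary \ref{factor}). It applies
to every acylindrically hyperbolic group $G$.

These results do not settle the direct factor question for arbitrary $G$
and $H$. At the end of the article we indicate where the hypothesis on $G$
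is needed.

Two ideas are borrowed. Deleting central loops from normal forms (Section
\ref{centralloops}) is due to Mosher \cite{Mosher}. Our chains of
commuting loops are modeled on the simplices that Neumann and Shapiro
associate to an automatic structure on an abelian group \cite{NS}.

\section{Preliminaries: Automatic groups}

Let $E$ be a group with a finite inverse closed generating set $X$ and
word metric $d$. We write $|e|=d(1,e)$ for $e\in E$, and $\beta(r)$ for
the number of elements with $|e|\le r$. A word $w\in X^*$ has length $|w|$
and value $\ov w\in E$. We write $w(n)$ for the value of its first $n$
letters, with $w(n)=\ov w$ when $n\ge |w|$. The notation $u\le w$ means
that $w$ begins with $u$. Two words {\em $k$-fellow travel} if
$d(w(n),w'(n))\le k$ for all $n\geq 0$.

\begin{defn}[Automatic structure]
An {\em automatic structure} for $E$ is a regular language
$L\subseteq X^*$ mapping onto $E$ such that, for some $k$, any two words
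of $L$ whose values are at distance at most $1$ are $k$-fellow travelers.
\end{defn}

We use the following facts from \cite[Chapters 2 and 4]{Epstein}. Direct
products and finite index subgroups of automatic groups are automatic. An
automatic group $E$ has an automatic structure $L$ that maps bijectively
to $E$. For such a structure there is $k\ge1$ with
\begin{equation}\label{ft}
d(w(n),w'(n))\le k\,d(\ov w,\ov{w'})
\qquad\text{and}\qquad |w|\le k|\ov w|+k
\end{equation}
for all $w,w'\in L$ and all $n$.

From now on $E$, $L$ and $k$ are as in \eqref{ft}. We call the word of $L$
with value $e$ the {\em normal form} of $e$. Fix a deterministic finite
state automaton for $L$, and discard all states that lie on no accepting
path. Let $Q$ be the set of remaining states. A {\em prefix} is a word
that can be read from the start state. A {\em loop} at $q\in Q$ is a
nonempty word leading from $q$ to $q$.

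\begin{lem}\label{unique}
\begin{enumerate}
\item Two words leading from $q$ to $q'$ that have the same value are
equal.
\item The value of a loop has infinite order.
\item If $c,c'$ are loops at the same state and their values commute, then
$c^{|c'|}=c'^{\,|c|}$ as words.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), precede both words by one word from the start state to $q$, and
follow them by one word from $q'$ to an accept state. This gives two
normal forms with the same value. Part (2) follows by comparing $c^n$ with
the empty word. In (3), part (1) gives $cc'=c'c$, and commuting words are
powers of a common word.
\end{proof}

The next example shows how badly the center can sit in an automatic
structure.

\begin{eg}\label{shear}
Let $E=F(a,b)\times\gp z$, and add the generator $x=az$. The words $x^mu$,
where $m\in\Z$ and $u$ is a reduced word in $a^{\pm1},b^{\pm1}$, form an
automatic structure. The normal form of $z^m$ is $x^ma^{-m}$. These paths
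go arbitrarily far from the center, and no loop has central value.
\end{eg}

\section{Preliminaries: Morse elements}

\begin{defn}[Morse element]
An element $f$ of a finitely generated group $G$ is {\em Morse} if
$n\mapsto f^n$ is a quasi-geodesic, and every quasi-geodesic with
endpoints in $\gp f$ stays in a neighborhood of $\gp f$ whose radius
depends only on its quasi-geodesic constants.
\end{defn}

Every acylindrically hyperbolic group contains a Morse element
\cite{Sisto}. We use Morse elements only through the following property.
It is part of \cite[Proposition 3.24]{DMS}; see also the corrigendum to
that paper, and \cite{ADT}.

\begin{lem}[Middle recurrence]\label{middle}
Let $f$ be Morse. For every $C$ there is $D$ such that, if $|j-i|\ge3$,
every edge path from $f^i$ to $f^j$ of length at most $C|j-i|$ has a
vertex within $D$ of some $f^l$, with $l$ in the middle third of the
interval between $i$ and $j$.
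\end{lem}

\begin{cor}\label{centralizer}
If $f$ is Morse and $r\ne0$, then $\gp f$ has finite index in the
centralizer of $f^r$.
\end{cor}

\begin{proof}
Assume $r>0$, take $D$ for $C=|f|+1$, and let $g$ commute with $f^r$.
Travel from $1$ to $g$, along $g\gp f$ to $gf^{rn}$, and then to $f^{rn}$.
For large $n$ the lemma applies to this path, and the vertex it provides
lies on the second of the three pieces. So some $gf^i$ is within $D+|f|$
of $\gp f$. Translating by a power of $f^r$ we may assume $0\le i<r$. Thus
$g$ is within $D+(r+1)|f|$ of $\gp f$.
\end{proof}

\section{Loops and translations}

\begin{defn}[Lasso]
A {\em lasso} is a pair $(p,c)$, where $p$ is a prefix and $c$ is a loop
at the state where $p$ ends. Its {\em translation} is
$\tau=\ov p\,\ov c\,\ov p^{\,-1}$.
\end{defn}

If $pt\in L$ then $pc^nt\in L$, and this word has value $\tau^n\ov{pt}$.
Letting $n\to\infty$ in \eqref{ft} gives
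\begin{equation}\label{speed}
|c|\le k|\tau|.
\end{equation}
More generally, let $(p_i,c_i)$ be lassos with translations $\tau_i$, and
let $w$ be a prefix with $p_1\le\dots\le p_r\le w$. Inserting $c_i^{m_i}$
after $p_i$ for each $i$ gives a prefix that ends at the same state as $w$
and has value
\begin{equation}\label{insert}
\tau_1^{m_1}\cdots\tau_r^{m_r}\,\ov w .
\end{equation}
If the $\tau_i$ commute, the inserted loops still have translations
$\tau_i$ in the new word.

Our first lemma says that a normal form running beside a long periodic
path contains a loop in the same direction. Put $\nu(D)=|Q|\,\beta(kD)$.

\begin{lem}[Shadowing]\label{shadow}
Let $(p,c)$ be a lasso with translation $\tau$. Suppose that $pc^nt$ and
$w$ are normal forms whose values are at distance at most $D$, and that
$n\ge\nu(D)$. Then there is a lasso $(p',c')$ with $p'c'\le w$ and
$|p|\le|p'|<|p'c'|\le|pc^n|$ whose translation is a positive power of
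$\tau$.
\end{lem}

\begin{proof}
For $0\le i\le n$ let $w_i$ consist of the first $|pc^i|$ letters of $w$,
or of all of $w$ if it is shorter. By \eqref{ft} we have
$\ov{w_i}=\tau^i\ov p\,\delta_i$ with $|\delta_i|\le kD$. There are $i<j$
such that $\delta_i=\delta_j$ and $w_i,w_j$ end at the same state. Then
$\ov{w_j}=\tau^{j-i}\ov{w_i}$. In particular $w_j\neq w_i$, so
$|w_i|=|pc^i|$. Take $p'=w_i$ and $p'c'=w_j$.
\end{proof}

The second lemma is our substitute for biautomaticity.

\begin{lem}[Insertion]\label{insertion}
Let $(p,c)$ be a lasso with translation $\tau$, and let $pt$ be the normal
form of $e$. If $p\le u\le pt$, then
$$|\ov u^{\,-1}\tau\,\ov u|\le k\,|e^{-1}\tau e|+|c|.$$
\end{lem}

\begin{proof}
The normal form of $\tau e$ is $pct$, and $d(e,\tau e)=|e^{-1}\tau e|$. At
time $|u|+|c|$ the path $pct$ is at $\tau\ov u$, while the path $pt$ is
within $|c|$ of $\ov u$. Now apply \eqref{ft}.
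\end{proof}

\section{The center}

When $e$ is central, the bound in Lemma \ref{insertion} does not depend on
$e$. This forces the normal forms of central elements to have a simple
shape.

\begin{defn}[Block]
Let $u_0u_1\cdots u_r\in L$ with $r\ge0$, and let
$(u_0\cdots u_{i-1},c_i)$, $1\le i\le r$, be lassos whose translations
commute. The set of all words
$$u_0c_1^{m_1}u_1\cdots c_r^{m_r}u_r,\qquad m_i\ge0,$$
is called a {\em block}.
\end{defn}

\begin{lem}\label{blocks}
If $E$ has no free abelian subgroup of infinite rank, then finitely many
blocks contain the normal forms of all central elements.
\end{lem}

\begin{proof}
Suppose not. Then there is an ultrafilter on the set of normal forms of
central elements for which every block is null. We construct words
$u_0,c_1,u_1,c_2,\ldots$ such that for every $r\ge0$:
\begin{enumerate}
\item[(a)] the pairs $(u_0\cdots u_{i-1},c_i)$, $1\le i\le r$, are lassos
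with commuting translations $\tau_i$;
\item[(b)] for $1\le i<r$, we have $|u_i|\ge|c_i|$ and $u_i$ does not
begin with $c_i$;
\item[(c)] almost every normal form $w$ of a central element can be
written as
$$w=u_0c_1^{m_1}\cdots u_{r-1}c_r^{m_r}v,$$
where the $m_i$ and $v$ depend on $w$, and $v$ does not begin with $c_r$.
\end{enumerate}
For $r=0$ we take $v=w$, and there is nothing to check.

Assume that stage $r$ is complete. Since blocks are null, $v$ is not
almost everywhere equal to any one word. Hence there is an infinite word
such that, for each $n$, its initial segment $\rho_n$ of length $n$
satisfies $\rho_n\le v$ for almost every $w$. Let $x_n$ be the value of
$u_0\cdots u_{r-1}\rho_n$. For almost every $w$, the word
$u_0c_1^{m_1}\cdots c_r^{m_r}\rho_n$ is an initial segment of $w$ with
value $\tau_1^{m_1}\cdots\tau_r^{m_r}x_n$. As $\ov w$ is central and the
$\tau_i$ commute, Lemma \ref{insertion} gives
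$$|x_n^{-1}\tau_ix_n|\le k|\tau_i|+|c_i| \qquad (1\le i\le r).$$

We can therefore choose $n<n'$, with $n\ge|c_r|$ if $r\ge1$, such that
$u_0\cdots u_{r-1}\rho_n$ and $u_0\cdots u_{r-1}\rho_{n'}$ end at the same
state and $x_n^{-1}\tau_ix_n=x_{n'}^{-1}\tau_ix_{n'}$ for all $i\le r$.
Define $u_r=\rho_n$ and $u_rc_{r+1}=\rho_{n'}$. The new translation
$\tau_{r+1}=x_{n'}x_n^{-1}$ commutes with the previous ones, so (a) holds.
Condition (b) follows from the choice of $n$ and from (c) at stage $r$. To
obtain (c) at stage $r+1$, write $v=u_rc_{r+1}^mv'$ with $m$ maximal.

Now fix $r$. By (b), different exponent vectors give different words
$u_0c_1^{m_1}\cdots c_r^{m_r}u_r$, as one sees by looking at the first
exponent that differs. These words end at the same state, so their values
are different by Lemma \ref{unique}. By \eqref{insert}, the commuting
elements $\tau_1,\ldots,\tau_r$ are a basis of a free abelian group. This
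holds for every $r$, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{center}
Let $E$ be an automatic group with no free abelian subgroup of infinite
rank. Then the center $Z(E)$ is finitely generated and undistorted in $E$.
\end{thm}

\begin{proof}
Take finitely many blocks as in Lemma \ref{blocks}, each containing the
normal form of some central element. Consider one of them. Let $z_0$ be a
central element represented in it, and let $T$ be the finitely generated
abelian group generated by its translations. By \eqref{insert}, every
central element $z$ represented in this block lies in $(T\cap Z(E))z_0$.
Thus $Z(E)$ is generated by finitely many elements $z_0$ and finitely many
finitely generated groups $T\cap Z(E)$.

By \eqref{ft}, the exponents $m_i$ in the normal form of $z$ sum to at
most $k|z|+k$. So the length of $zz_0^{-1}$ in $T$ is bounded by a linear
function of $|z|$. Subgroups of $T$ are undistorted in $T$, so the same is
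true of its length in $T\cap Z(E)$, and hence of the length of $z$ in
$Z(E)$.
\end{proof}

The hypothesis holds, for instance, when $E$ has finite rational
cohomological dimension or finite asymptotic dimension. It is not used in
the rest of the article.

\section{Central loops}\label{centralloops}

We now turn to quotients, which we equip with the word metric coming from
$X$. A {\em Lipschitz section} of a quotient map is a right inverse, not
necessarily a homomorphism, that sends adjacent elements to elements a
bounded distance apart.

\begin{lem}\label{vertical}
Suppose some loop has central value $z$. Then there is a positive power
$\zeta$ of $z$ such that $E/\gp\zeta$ is automatic and
$E\to E/\gp\zeta$ has a Lipschitz section.
\end{lem}

\begin{proof}
Let $Q_0$ be the set of states carrying a loop whose value is a positive
power of $z$. Taking powers, we can choose a loop $c_q$ at each $q\in Q_0$
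so that all of these loops have the same value $\zeta$. Let $L'$ be the
set of words of $L$ that visit $Q_0$, but never read $c_q$ starting from a
state $q\in Q_0$. This language is regular.

We check that $L'$ maps onto $E/\gp\zeta$. Fix $q\in Q_0$ and a word
$pt\in L$ with $p$ ending at $q$, and let $e\in E$. The distance from
$\zeta^ne$ to the value of $pc_q^nt$ does not depend on $n$. By Lemma
\ref{shadow}, the normal form of $\zeta^ne$ visits $Q_0$ when $n$ is
large. Delete the chosen loops from it for as long as possible. Each
deletion multiplies the value by $\zeta^{-1}$ and leaves a word of $L$
that still visits $Q_0$. We end with a word of $L'$.

Now suppose that the values of $w,w'\in L'$ are at distance at most $1$ in
$E/\gp\zeta$. After exchanging the two words if necessary, we have
$d(\ov w,\zeta^s\ov{w'})\le1$ for some $s\ge0$. The normal form of
$\zeta^s\ov{w'}$ is obtained by inserting some $c_{q'}^s$ into $w'$. If
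$s\ge\nu(1)$, then by Lemma \ref{shadow} the word $w$ reads, from some
state $q$, a loop with value $\zeta^j$, $j\ge1$. Then $q\in Q_0$, and this
loop is $c_q^j$ by Lemma \ref{unique}. This contradicts $w\in L'$. Hence
$$d(\ov w,\ov{w'})\le1+\nu(1)|\zeta| .$$
By \eqref{ft}, the words $w,w'$ fellow travel with a uniform constant in
$E$, and so also in the quotient. Choosing one word of $L'$ for each
element of the quotient gives a Lipschitz section.
\end{proof}

As Example \ref{shear} shows, there need not be any central loops. In that
case we will follow the axis of a Morse element until the central
coordinate has already been chosen, and keep only the part of the normal
form that comes after this point.

\section{Loops along a Morse axis}

From now on $Z$ is a finitely generated central subgroup of $E$, the map
$\pi:E\to G=E/Z$ is the projection, and $f\in G$ is Morse. Put
$$B=\pi^{-1}\gp f .$$
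This is a finitely generated abelian group.

The projection of a normal form to $G$ need not be a quasi-geodesic, but
middle recurrence is enough to produce loops.

\begin{lem}\label{recur}
Let $C\ge1$, and let $D$ be the constant of Lemma \ref{middle} for $C+1$.
There is $n_0$ with the following property. Suppose that $uv$ is a prefix,
that $\pi(\ov u)$ and $\pi(\ov{uv})$ are within $D$ of $f^i$ and $f^j$
respectively, and that
$$|j-i|\ge n_0,\qquad |v|\le C|j-i| .$$
Then there is a lasso $(p,c)$ with translation in $B$ such that $u\le p$,
$pc\le uv$, $|c|<|v|$, and $\pi(\ov p)$ is within $D$ of $\gp f$.
\end{lem}

\begin{proof}
Put $T=|Q|\beta(D)+1$. Choose $n\ge\max\{3,2D(T+1)\}$ so that $|f^m|>2D$
whenever $|m|\ge n/3$, and put $n_0=3^Tn$.

We construct nested subpaths $v=v_0\supset v_1\supset\dots\supset v_T$.
The ends of $v_s$ will project to within $D$ of $f^{i_s}$ and $f^{j_s}$,
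where
$$|j_s-i_s|\ge3^{T-s}n
\qquad\text{and}\qquad
\frac{|v_s|+2D}{|j_s-i_s|}\le C+\frac{2D(s+1)}n\le C+1 .$$
These conditions hold for $s=0$.

Given $v_s$ with $s<T$, join the ends of its projection to $f^{i_s}$ and
$f^{j_s}$ by geodesics. By Lemma \ref{middle}, the resulting path has a
vertex within $D$ of some $f^l$ with $l$ in the middle third. By the
choice of $n$, this vertex is farther than $D$ from $f^{i_s}$ and
$f^{j_s}$, so it comes from an interior vertex of $v_s$. Cut $v_s$ there
into $v'$ and $v''$, and cut the interval at $l$. Since
$$(|v'|+2D)+(|v''|+2D)=(|v_s|+2D)+2D,$$
one of the two pieces can be taken as $v_{s+1}$.

The $T$ cuts occur at distinct interior times of $v$. At each cut, record
the state and the element $f^{-l}\pi(x)$, where $x\in E$ is the vertex of
the cut. This element has length at most $D$, so two cuts have the same
record. The subword between them is the required loop.
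\end{proof}

Next we show that, up to translation, there are only finitely many ways to
run parallel to a given element of $B$.

\begin{lem}\label{rails}
Let $\gamma_0\in B\setminus Z$. There are $R$ and $N\ge1$ such that, for
every lasso $(p,c)$ whose translation is a positive power of $\gamma_0$:
\begin{enumerate}
\item $\ov p$ is within $R$ of $B$;
\item there is a lasso $(p,c^*)$ with translation $\gamma_0^N$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\pi(\gamma_0)=f^a$, so that $a\ne0$. Put $C=k|\gamma_0|$, and take
$D$ and $n_0$ from Lemma \ref{recur}. Let $(p,c)$ have translation
$\gamma_0^b$ with $b\geq1$. By \eqref{speed} we have $|c|\le Cb$.

The word $pc^mp^{-1}$ labels a path in $G$ from $1$ to $f^{abm}$, of
length at most $(C+1)|a|bm$ when $m$ is large. For large $m$, the vertex
provided by Lemma \ref{middle} lies on the part labeled $c^m$. A cyclic
permutation of $c$ is a loop at this vertex, with translation
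$\gamma_0^b$. So there are lassos $(p_0,c_0)$ such that $p\le p_0$, the
word $p_0c_0$ is an initial segment of $pccc\cdots$, the translation
$\tau_0$ lies in $B$, and $\pi(\ov{p_0})$ is within $D$ of $\gp f$. Choose
one with $c_0$ as short as possible.

Let $c_1$ be the cyclic permutation of $c$ that follows $p_0$. Since $B$
is abelian, the values of $c_0$ and $c_1$ commute. Lemma \ref{unique}
gives $c_0^{|c|}=c_1^{|c_0|}$, and hence
\begin{equation}\label{root}
\tau_0^{|c|}=\gamma_0^{\,b|c_0|}.
\end{equation}
Write $\pi(\tau_0)=f^n$. Then $|n|\,|c|=|a|\,b\,|c_0|$, so
$|c_0|\le C|n|$. If $|n|\ge n_0$, then Lemma \ref{recur}, applied with
$u=p_0$ and $v=c_0$, contradicts the minimality of $c_0$. Therefore
$|c_0|\le Cn_0$.

The infinite words $pccc\cdots$ and $p_0c_0c_0c_0\cdots$ are equal. So for
large $m$ the vertex $\ov{pc^m}=\gamma_0^{bm}\ov p$ is within $R=D+Cn_0$
of $B$, and some cyclic permutation $c_2$ of $c_0$ is a loop at this
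vertex with translation $\tau_0$. Since $\gamma_0\in B$, this proves (1).
It also shows that $(p,c_2)$ is a lasso with translation $\tau_0$.

Choose $y$ with $\ov p\in By$ and $|y|\le R$. As $B$ is abelian,
$\tau_0=y\,\ov{c_2}\,y^{-1}$. Hence $\tau_0$ belongs to a finite set that
does not depend on $(p,c)$. By \eqref{root}, there is $N\ge1$ such that
$\gamma_0^N$ is a positive power of every $\tau_0$ that occurs. A power of
$c_2$ now gives (2).
\end{proof}

\section{Stations and tails}\label{stations}

In this section we assume that {\em no loop has its value in $Z$}.

\begin{defn}[Chain]
A {\em chain} of length $r$ is a sequence of lassos
$(p_1,c_1),\ldots,(p_r,c_r)$ with $p_1\le\dots\le p_r$, whose translations
lie in $B$ and generate a free abelian group of rank $r$.
\end{defn}

Chains of length $1$ exist. Indeed, if $\tilde f$ is a lift of $f$, then
by \eqref{ft} Lemma \ref{recur} applies to the normal form of $\tilde f^n$
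for large $n$. The length of a chain is at most the rank of $B$. Let $r$
be the greatest length of a chain, and fix one chain of this length, the
{\em reference chain}.

Let $\gamma_0$ be the last translation of the reference chain. By our
assumption, $\gamma_0\notin Z$. Take $R$ and $N$ from Lemma \ref{rails},
and put
$$\gamma=\gamma_0^N,\qquad A=\gp\gamma\times Z .$$
Then $A$ has finite index in $B$. So the $R$-neighborhood of $B$ is a
finite union of cosets $Ay$. Let $Y$ be a set of representatives for them.

\begin{defn}[Station and tail]
A {\em station} is a pair $\theta=(q,y)\in Q\times Y$ for which there is a
chain of length $r$ whose last lasso $(p,c)$ has translation $\gamma$,
with $p$ ending at $q$ and $\ov p\in Ay$. The loop $c$ has value
$y^{-1}\gamma y$, so it is determined by $\theta$, and we denote it by
$c_\theta$.

A {\em tail} at $\theta$ is a word leading from $q$ to an accept state
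that does not begin with the first letter of $c_\theta$. The empty word is
allowed.
\end{defn}

There are finitely many stations, and the tails at each station form a
regular language. The maximality of $r$ prevents a tail from lingering
near $B$.

\begin{lem}\label{noloop}
Let $t$ be a tail at $\theta=(q,y)$. Suppose $t_1c'\le t$, where $t_1$ is
nonempty and $c'$ is a loop at the state reached from $q$ by $t_1$. Then
$By\,\ov{t_1}\ne By\,\ov{t_1c'}$.
\end{lem}

\begin{proof}
Take a chain as in the definition of $\theta$, with translations
$\tau_1,\ldots,\tau_r$ and last lasso $(p,c_\theta)$. If the two cosets
are equal, then the translation $\tau'$ of the lasso $(pt_1,c')$ lies in
$B$. Since there is no chain of length $r+1$, we have
$$\tau'^{\,s}=\tau_1^{a_1}\cdots\tau_r^{a_r}$$
for some $s\ge1$ and some integers $a_i$.

Let $P(m_1,\ldots,m_r)$ be the word obtained from $p$ by inserting the
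loops of the chain with the indicated exponents. Fix $m$ with
$|c'^{\,sm}|\ge|c_\theta^{|c'|}t_1|$, and then $M\geq0$ with
$M+ma_i\ge|c'|$ for all $i$. By \eqref{insert}, the prefixes
$$P(M,\ldots,M)\,t_1c'^{\,sm}
\qquad\text{and}\qquad
P(M+ma_1,\ldots,M+ma_r)\,t_1$$
have the same value. They end at the same state, so they are equal.
Therefore $c_\theta^{|c'|}t_1$ is a final segment of $c'^{\,sm}$, and has
period $|c'|$. The first letter of $t_1$ then equals the letter
$|c'||c_\theta|$ places earlier, which is the first letter of $c_\theta$.
This contradicts the definition of a tail.
\end{proof}

\begin{cor}\label{finite}
For each $e\in E$ and each station $\theta=(q,y)$, there are only finitely
many tails $t$ at $\theta$ with $y\ov t\in Ae$.
\end{cor}

\begin{proof}
Fix a prefix $p$ ending at $q$ with $\ov p\in Ay$. For such a tail $t$,
the normal form $pt$ has value $ae$ with $a\in A$, and
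$(ae)^{-1}\gamma(ae)=e^{-1}\gamma e$. By Lemma \ref{insertion}, every
vertex $x$ of $pt$ after $\ov p$ satisfies
$$|x^{-1}\gamma x|\le k|e^{-1}\gamma e|+|c_\theta| .$$
The elements $x$ satisfying this inequality form finitely many right
cosets of the centralizer of $\gamma$. By Corollary \ref{centralizer},
they form finitely many right cosets of $B$. By Lemma \ref{noloop}, the
tail visits each of these cosets at most $|Q|$ times after its initial
vertex. So $|t|$ is bounded.
\end{proof}

\begin{defn}[Heights]
The set of {\em heights} of a station $\theta=(q,y)$ is
$$H_\theta=\{z\in Z:\text{some prefix $p$ ending at $q$ has }
\ov p\in\gp\gamma zy\}.$$
Let $K=(K_\theta)$ be any family of subsets of $Z$ indexed by the
stations. We say that $K$ {\em serves} $e\in E$ if
$e\in\gp\gamma zy\ov t$ for some station $\theta=(q,y)$, some
$z\in K_\theta$, and some tail $t$ at $\theta$.
\end{defn}

\begin{lem}\label{serve}
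For each finite set $\Omega\subseteq E$ there is $z\in Z$ such that
$H=(H_\theta)$ serves every element of $z\Omega$.
\end{lem}

\begin{proof}
Let $\tau_1,\ldots,\tau_r$ be the translations of the reference chain, and
let $b$ be their product. Extend the last prefix of this chain to a word
$w_0\in L$. Let $w_n$ be obtained from $w_0$ by inserting $n$ copies of
each loop of the chain, so that $\ov{w_n}=b^n\ov{w_0}$. Choose $n$ so that
$b^n\in A$ and $n\ge\nu(d(\ov{w_0},e))$ for all $e\in\Omega$. Write
$b^n=\gamma^iz$ with $z\in Z$.

Let $e\in\Omega$, and let $w$ be the normal form of $b^ne$. Apply Lemma
\ref{shadow} to each of the $r$ inserted powers in $w_n$. This gives $r$
lassos, occurring in order along $w$, whose translations are positive
powers of $\tau_1,\ldots,\tau_r$. They form a chain. By Lemma \ref{rails}
we can change its last loop so that the last lasso $(p,c)$ has translation
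$\gamma$.

Write $w=pt$. If $t$ and $c$ begin with the same letter $x$, say $c=xc_1$,
replace $(p,c)$ by $(px,c_1x)$, which has the same translation. Repeat
this until it is no longer possible. By Lemma \ref{rails} we then have
$\ov p\in Ay$ for some $y\in Y$. So the state of $p$ together with $y$ is
a station, and $t$ is a tail at it. Thus $H$ serves $b^ne$, and therefore
serves $ze$.
\end{proof}

We have no description of the sets $H_\theta$. A compactness argument lets
us keep only those stations whose heights are plentiful.

\begin{lem}\label{select}
There are a set $\Theta$ of stations and a finite set $F\subseteq Z$ such
that:
\begin{enumerate}
\item every $e\in E$ lies in $Ay\ov t$ for some $(q,y)\in\Theta$ and some
tail $t$ at $(q,y)$;
\item for all $\theta,\theta'\in\Theta$ and $z\in Z$, there are
$h\in H_\theta$ and $h'\in H_{\theta'}$ with $h'h^{-1}\in zF$.
\end{enumerate}
\end{lem}

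\begin{proof}
The families $K=(K_\theta)$ form a compact space in the product topology,
and $Z$ acts on it by translation. By Corollary \ref{finite}, whether $K$
serves a given element depends on only finitely many coordinates of $K$,
so this is a closed condition. By Lemma \ref{serve}, each finite subset of
$E$ is served by a translate of $H$. Hence the families in the orbit
closure of $H$ that serve all of $E$ form a nonempty closed invariant set.

Let $\mathcal M$ be a minimal nonempty closed invariant subset of it.
Choose $K\in\mathcal M$, and put
$\Theta=\{\theta:K_\theta\ne\emptyset\}$. Since $K$ serves all of $E$, (1)
holds.

For $\theta\in\Theta$, the open set $\{K'\in\mathcal M:1\in K'_\theta\}$
is nonempty. Its translates cover $\mathcal M$ by minimality, and finitely
many of them suffice. So there is a finite set $F\subseteq Z$ that meets
$K'_\theta$ for all $K'\in\mathcal M$ and all $\theta\in\Theta$. In
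particular $K_\theta$ meets every translate of $F$.

Given $\theta,\theta'\in\Theta$ and $z\in Z$, choose $u\in K_\theta$ and
then $u'\in K_{\theta'}\cap zuF$. Since $K$ is a limit of translates of
$H$, there is $z_0\in Z$ with $z_0u\in H_\theta$ and
$z_0u'\in H_{\theta'}$. These are the elements required in (2).
\end{proof}

\section{An automatic structure for the quotient}

\begin{thm}\label{main}
Let $E$ be an automatic group and $Z$ a finitely generated central
subgroup. Suppose that $G=E/Z$ contains a Morse element. Then $G$ is
automatic, the projection $E\to G$ has a Lipschitz section, and $E$ is
quasi-isometric to $G\times Z$.
\end{thm}

\begin{proof}
We prove the first two assertions by induction on the torsion-free rank of
$Z$.

\subsection*{Case 1}
Some loop has its value in $Z$. This value has infinite order, so the rank
of $Z$ is positive. Take $\zeta$ from Lemma \ref{vertical}. The group
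$E/\gp\zeta$ is automatic, and its central subgroup $Z/\gp\zeta$ has
smaller rank. By induction $G$ is automatic. Composing the two Lipschitz
sections gives a Lipschitz section of $E\to G$.

\subsection*{Case 2}
No loop has its value in $Z$. We use the notation of Section
\ref{stations}. Enlarge the alphabet by a letter $s$ with value $\gamma$,
a letter for each $y\in Y$, and their inverses. Distances are still
measured with respect to $X$. Let $C_0$ bound the lengths of the values of
all letters. Define
$$L_G=\{s^i\,y\,t:\ i\in\Z,\ (q,y)\in\Theta,\
t\text{ a tail at }(q,y)\}.$$
This language is regular, and it maps onto $G$ by Lemma \ref{select}(1).

Let $s^iyt$ and $s^{i'}y't'$ be words of $L_G$, with stations
$\theta=(q,y)$ and $\theta'=(q',y')$, whose values in $G$ are at distance
at most $C_0$. The constants $C_1,C_2,C_3$ below do not depend on these
words. For some $z\in Z$ we have
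\begin{equation}\label{close}
d(\gamma^iy\ov t,\ z\gamma^{i'}y'\ov{t'})\le C_0 .
\end{equation}
Take $h\in H_\theta$ and $h'\in H_{\theta'}$ as in Lemma \ref{select}(2).
Since $Z$ is central,
$$d(\gamma^ihy\ov t,\ \gamma^{i'}h'y'\ov{t'})\le C_1,
\qquad\text{where } C_1=C_0+\max_{\varphi\in F}|\varphi| .$$

There is a prefix ending at $q$ with value in $\gp\gamma hy$, and
appending $c_\theta$ to it multiplies its value on the left by $\gamma$.
The same holds for $\theta'$. Put $n=\nu(C_1)$. For large $m$ we therefore
have prefixes $p$ and $p'$, ending at $q$ and $q'$ with $n$ circuits of
$c_\theta$ and $c_{\theta'}$ respectively, such that
$$\ov p=\gamma^{m+i}hy,\qquad \ov{p'}=\gamma^{m+i'}h'y' .$$
The words $pt$ and $p't'$ are normal forms whose values are at distance at
most $C_1$.

We claim that $|p|$ and $|p'|$ differ by at most
$C_2=n\max_\theta|c_\theta|$. Suppose instead that $|p|>|p'|+C_2$. Then
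the last $n$ copies of $c_\theta$ in $p$ begin after time $|p'|$. By Lemma
\ref{shadow} there is a lasso $(p't_1,c')$, with $t_1$ nonempty and
$t_1c'\le t'$, whose translation lies in $\gp\gamma$. Since
$\ov{p'}\in By'$, this contradicts Lemma \ref{noloop}. The case
$|p'|>|p|+C_2$ is symmetric.

Put $C_3=kC_1+C_2$. By \eqref{ft} and the claim,
\begin{equation}\label{tails}
d\bigl(\gamma^ihy\,t(j),\ \gamma^{i'}h'y'\,t'(j)\bigr)\le C_3
\qquad\text{for all }j\ge0 .
\end{equation}
Taking $j=0$ shows that $\gamma^{i'-i}h'h^{-1}$ lies in a fixed finite
subset of $A=\gp\gamma\times Z$. Hence $|i-i'|$ and $|h'h^{-1}|$ are
uniformly bounded. It follows that the initial parts $s^iy$ and $s^{i'}y'$
fellow travel and that their lengths differ by a bounded amount. By
\eqref{tails}, the projections to $G$ of the remaining parts fellow travel
as well. So the two words fellow travel in $G$ with a uniform constant,
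and $L_G$ is an automatic structure for $G$.

Since $h'h^{-1}\in zF$, the length $|z|$ is also uniformly bounded. By
\eqref{close}, the values of our two words in $E$ are a bounded distance
apart. Choosing a word of $L_G$ for each element of $G$ and evaluating it
in $E$ therefore gives a Lipschitz section. This completes the induction.

\medskip

Finally, let $\sigma:G\to E$ be a Lipschitz section. The bijection
$(g,z)\mapsto\sigma(g)z$ from $G\times Z$ to $E$ is Lipschitz. For
$g\in G$ and $x\in X$, the elements $\sigma(g\pi(x))^{-1}\sigma(g)x$ lie
in $Z$ and have bounded length in $E$, so there are only finitely many of
them. Hence the inverse bijection is Lipschitz too.
\end{proof}

\begin{cor}\label{factor}
Let $G$ be a finitely generated group containing a Morse element, for
example an acylindrically hyperbolic one. Let $H$ be a finitely generated
virtually abelian group. Then $G\times H$ is automatic if and only if $G$
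is automatic.
\end{cor}

\begin{proof}
If $G\times H$ is automatic, then so is a finite index subgroup
$G\times\Z^n$, and Theorem \ref{main} applies. The converse holds because
$H$ is automatic \cite{Epstein}.
\end{proof}

\noindent
{\em Remark:} Lemma \ref{vertical} needs no hypothesis on the quotient.
The Morse element is used to produce a chain, to control a centralizer in
Corollary \ref{finite}, and above all in Lemma \ref{rails}, which makes
the set of stations finite. Without it, the lines parallel to an axis may
lie arbitrarily far away and have arbitrarily long periods, as happens in
the anti-tori of Wise's lattices in products of trees \cite{Wise}. We do
not know whether $G$ must be automatic when $G\times\Z$ is automatic and
$G$ has no Morse element.

\end{document}
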